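\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title{On Mean Field Limits at and beyond the Coulomb Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{notation}{Notation}

\begin{document}
\maketitle

\begin{abstract}
We compare $N$ Newtonian particles in dimension $3$ with the characteristics of the Vlasov equation. The initial data are independent, and the force scales like $\pm1/|q|^\lambda$ with a cut-off at $|q|=N^{-c}$. For $3/2<\lambda\le2$ we allow every $1/3\le c<1/(2\lambda-2)$ and find the optimal exponent for the maximal distance between the two dynamics. For Coulomb and gravitational forces this derives the Vlasov--Poisson equation on arbitrary time intervals, for bounded compactly supported densities, with any $1/3\le c<1/2$. The previous threshold on such intervals was $5/12$. We also prove the mean field limit for forces more singular than Coulomb's: for all $2<\lambda<3$ it holds if $c<3/(9\lambda-11)$, as long as the Vlasov solution is regular. With the cut-off at the inter-particle distance $N^{-1/3}$ this covers $\lambda<20/9$.
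\end{abstract}

\section{Introduction}

Let $N$ identical particles move in $\R^3$ according to Newton's law, each pair interacting through the force $f/(N-1)$, where $f(q)=aq/|q|^{\lambda+1}$. If the initial positions and momenta are independent with density $k_0$, one expects the particles to follow the characteristics of the Vlasov equation
\begin{equation}\label{vlasov}
\partial_tk+p\cdot\nabla_qk+(f*\rho_t)\cdot\nabla_pk=0,\qquad \rho_t(q)=\int k_t(q,p)\,d^3p .
\end{equation}
The Coulomb and gravitational forces correspond to $\lambda=2$. The force is locally integrable for $\lambda<3$.

For Lipschitz forces the derivation of \eqref{vlasov} is classical \cite{BH,Dob}, and Hauray and Jabin \cite{HJ} treated $\lambda<1$. For stronger singularities one usually cuts the force off at a distance $N^{-c}$. Our starting point is the theorem of Boers and Pickl \cite{BP}. For $3/2<\lambda<2$ and $c=1/3$ it keeps every particle within $N^{-1/3}$ of its characteristic, outside an event of probability $O(N^{(2\lambda-4)/9})$. The case $\lambda=2$ was then reached by Lazarovici and Pickl \cite{LP} for $c<1/3$, by Gra\ss{} \cite{Gr} for $c<7/18$, and by Feistl-Held and Pickl \cite{FP} for $c<5/12$. As far as we know, the last result is the best one for general Coulomb data on arbitrary time intervals.

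Without cut-off, Gra\ss{} \cite{Gr} covers $\lambda\le4/3$, and the duality method of Bresch, Duerinckx and Jabin \cite{BDJ,DJ1} reaches somewhat beyond $\lambda=3/2$. Duerinckx and Jabin \cite{DJ2} obtain $\lambda<9-\sqrt{51}\approx1.859$ for short times. Very recently He and Lin \cite{HL1,HL2} removed the cut-off at $\lambda=2$, for both signs. They assume $k_0\in C_c^\infty$, work on a short initial interval determined by $k_0$, and bound the mean square distance between particles and characteristics by $N^{-1+\eps}$. For $\lambda>2$ the results known to us concern monokinetic data \cite{Ser}, particles with velocity diffusion (see for example \cite{JiW}), or a homogeneous Maxwellian (announced in \cite{DJ2}).

We improve the theorem of \cite{BP} in two directions. For $\lambda\le2$ we lower the cut-off to any $c<1/(2\lambda-2)$, with no smallness condition on the time and no smoothness condition on $k_0$, and we obtain the optimal bound on the maximal distance. For $2<\lambda<3$ we prove the mean field limit with a polynomially small cut-off, which may be smaller than the inter-particle distance when $\lambda<20/9$. We do not remove the cut-off. In particular our results do not contain those of \cite{HL1,HL2}, and the Coulomb problem without cut-off on long time intervals is not settled here.

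Several ingredients come from earlier work. Integrating the force over an encounter is an idea of Hauray and Jabin \cite{HJ}. The unequal weighting of positions and momenta is taken from \cite{LP}. Sorting encounters by distance and relative velocity, and allowing larger errors for a few bad particles, is the method of \cite{Gr,FP}, where two and three classes of particles are used. Small groups with exact internal forces, and estimates that are uniform over test paths, appear in \cite{HL1}. What we add for $\lambda\le2$ is a self-consistent hierarchy of error levels, together with a sparsity bound for each level along every characteristic. For $\lambda>2$ we use a pathwise form of the relative entropy method of Jabin and Wang \cite{JW}, with a corrector built from time averages of the force. The gain from such averages is also central in \cite{DJ1,DJ2}.

\begin{defn}\label{assume}
Fix $a\neq0$, $3/2<\lambda<3$, $c>0$ and $T>0$, and put $r=N^{-c}$.
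\begin{itemize}
\item[(a)] The pair force is
\[
f^N(q)=a\,\frac{q}{\max\{|q|,r\}^{\lambda+1}} .
\]
We write $f^\infty$ for the force with $r=0$.
\item[(b)] The microscopic flow $\Psi^N_{t,0}$ maps $X=(x_1,\dots,x_N)$, $x_i=(q_i,p_i)$, to the solution $(Q_i(t),P_i(t))_{i\le N}$ of
\[
\dot Q_i=P_i,\qquad \dot P_i=\frac1{N-1}\sum_{j\ne i}f^N(Q_i-Q_j).
\]
\item[(c)] Let $k^N_t$ solve \eqref{vlasov} with force $f^N$ and initial probability density $k_0$. Let $\rho^N_t$ be its spatial density, $\overline f^N_t=f^N*\rho^N_t$ its field, and $\varphi^N_{t,s}$ the flow of $(p,\overline f^N_t(q))$. Thus $k^N_t=k_0\circ\varphi^N_{0,t}$. The same notation is used for $N=\infty$.
\item[(d)] The deviation of particle $i$ is
\[
d_i=\sup_{0\le t\le T}\big|(Q_i(t),P_i(t))-\varphi^N_{t,0}(x_i)\big| .
\]
\end{itemize}
\end{defn}

\begin{notation}
Probabilities $\PP$ and expectations $\E$ refer to the law $k_0^{\otimes N}$ of $X$. We set
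\[
\theta=N^{-1}r^{1-\lambda},\qquad D=\min\{\sqrt\theta,\ \theta/r\}.
\]
Up to constants, $\theta$ is the largest potential energy of a pair and $\theta/r$ is the largest force within a pair.
\end{notation}

\begin{thm}\label{theo1}
Let $3/2<\lambda\le2$ and
\[
\frac13\le c<\frac1{2(\lambda-1)} .
\]
Let $k_0$ be bounded with compact support, and assume
\begin{equation}\label{cond}
\sup_N\sup_{0\le t\le T}\|\rho^N_t\|_\infty<\infty .
\end{equation}
Then for all $\eps,\gamma>0$ there is $C<\infty$ such that, with probability at least $1-CN^{-\gamma}$,
\[
\max_i d_i\le N^{\eps}D\qquad\text{and}\qquad \frac1N\sum_i d_i^2\le N^{-1+\eps}.
\]
\end{thm}

For $c=1/3$ we have $D=N^{\lambda/3-1}$, which is smaller than the bound $N^{-1/3}$ of \cite{BP} when $\lambda<2$. For $\lambda=2$ the theorem applies up to $c<1/2$, with $D=N^{-(1-c)/2}$. The exponent of $D$ cannot be improved for any of the admitted values of $\lambda$ and $c$:

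\begin{thm}\label{theo2}
Under the assumptions of Theorem \ref{theo1}, for every $\eps>0$ there is $C<\infty$ such that, for large $N$,
\[
\PP\big(\max_i d_i>N^{-\eps}D\big)\ge C^{-1}N^{2-6c}.
\]
For $c=1/3$ this probability is bounded away from zero.
\end{thm}

We next turn to forces beyond the Coulomb singularity.

\begin{thm}\label{theo3}
Let $2<\lambda<3$ and $0<c<3/(9\lambda-11)$. Let $k_0>0$ be such that $\log k_0$ is $C^2$ with bounded first and second derivatives, and assume
\begin{equation}\label{cond2}
\sup_N\sup_{0\le t\le T}\|\rho^N_t\|_{C^2}<\infty .
\end{equation}
Then for every $\gamma>0$ there is $C<\infty$ such that, with probability at least $1-CN^{-\gamma}$,
\[
\frac1N\sum_i d_i^2\le CN^{-1}r^{8/3-2\lambda}\le Cr^{\lambda-1}.
\]
If $c<3/(9\lambda-10)$, then on the same event
\[
\max_i d_i\le C\big(N^{-1}r^{10/3-3\lambda}\big)^{1/2},
\]
and the right side tends to zero.
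\end{thm}

For $c=1/3$ the two conditions read $\lambda<20/9$ and $\lambda<19/9$. We do not claim that these exponents are optimal. In both regimes the mean field flow can be replaced by the one without cut-off:

\begin{thm}\label{theo4}
\begin{itemize}
\item[(a)] Let $\lambda\le2$, let $k_0$ be bounded with compact support, and suppose that $k^\infty$ exists on $[0,T]$ with $\sup_t\|\rho^\infty_t\|_\infty<\infty$. Then \eqref{cond} holds, and for every $\eps>0$
\[
\sup_{t\le T}\|\varphi^N_{t,0}-\varphi^\infty_{t,0}\|_\infty\le CN^\eps r^{3-\lambda}.
\]
\item[(b)] Under the assumptions of Theorem \ref{theo3}, with $N=\infty$ included in \eqref{cond2}, the same bound holds with $\eps=0$.
\end{itemize}
\end{thm}

\begin{rmk}
For $\lambda=2$ the hypothesis on $k^\infty$ in (a) holds for every $T$ and both signs of $a$. See \cite{Pf,Sch} for $C^1$ data and \cite{LiP} for bounded data. Hence for Coulomb and gravitational forces Theorem \ref{theo1} holds on every finite time interval.
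\end{rmk}

\begin{rmk}
Condition \eqref{cond2} holds on some initial interval if, in addition, $k_0\le C(1+|p|)^{-4}$. Indeed, as long as $t\le1$ and $\int_0^t\|\overline f^N_s\|_{C^2}ds\le1$, the flow has bounded first and second derivatives and changes momenta by at most one. Thus $|\nabla^jk^N_t|\le Ck^N_t\le C(1+|p|)^{-4}$ for $j\le2$. This bounds $\rho^N_t$, and since $\lambda<3$ also $\overline f^N_t$, in $C^2$ uniformly in $N$. The estimate therefore closes on an interval independent of $N$.
\end{rmk}

\begin{defn}
For probability densities $k,l$ on $\R^{6s}$ let $d_L(k,l)=\sup_g|\int g\,(k-l)|$, where $g$ ranges over the $1$-Lipschitz functions with $|g|\le1$. Let $K^{(s)}_t$ be the joint density of the first $s$ particles at time $t$.
\end{defn}

\begin{cor}\label{cor1}
Uniformly in $t\le T$ and $s\le N$,
\[
d_L\big(K_t^{(s)},(k^N_t)^{\otimes s}\big)\le
\begin{cases}
CsN^{-1/2+\eps}&\text{in the setting of Theorem \ref{theo1},}\\
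CsN^{-1/2}r^{4/3-\lambda}&\text{in the setting of Theorem \ref{theo3}.}
\end{cases}
\]
If the assumptions of Theorem \ref{theo4} also hold, one may replace $k^N_t$ by $k^\infty_t$ after adding $CsN^\eps r^{3-\lambda}$ to the right side.
\end{cor}

\section{Proof of Theorem \ref{theo1}}

\begin{notation}
We omit the superscript $N$ and assume that $N$ is large. Constants $C$ are independent of $N$ and may change from line to line. We write $F\preceq G$, or $G\succeq F$, if $F\le N^{o(1)}G$ with a deterministic factor that is uniform in all points, indices, times and scales. Put
\[
(Y_x(t),\dot Y_x(t))=\varphi_{t,0}(x),\qquad b(x,x')=\min_{t\le T}|Y_x(t)-Y_{x'}(t)|,
\]
and $Y_i=Y_{x_i}$, $b_{ij}=b(x_i,x_j)$, $w_{ij}=|x_i-x_j|$.
\end{notation}

For every $\lambda$ in Definition \ref{assume} the force is odd and satisfies
\begin{equation}\label{force}
|f(q)|\le \frac{C}{(r+|q|)^{\lambda}},\qquad
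|f(q)-f(q')|\le \frac{C|q-q'|}{(r+\min\{|q|,|q'|\})^{\lambda+1}} .
\end{equation}
Moreover $f=-\nabla V$ with $\|V\|_\infty\le CN\theta$. By \eqref{cond} and $\lambda\le2$, the field $\overline f_t$ is bounded and has Lipschitz constant at most $L=C\log N$. Hence the supports of the $k_t$ lie in a fixed ball $\{|x|\le R_0\}$, $R_0\ge1$. Let $B$ be a fixed ball containing every $x$ for which $|\varphi_{t,0}(x)|\le10R_0$ at some $t\le T$.

The assumptions on $\lambda$ and $c$ give $D\ge N^{-1/2}$ and
\[
\theta=N^{-1/2-\eta},\qquad \eta=\tfrac12-c(\lambda-1)>0 .
\]
Given $\eps$ and $\gamma$, we fix
\[
M=\lceil5(\gamma+1)\rceil,\qquad A=M^2+6,\qquad \sigma=N^{\min\{\eps,\eta\}/(100A)} .
\]
We say that a statement holds \emph{typically} if it fails with probability $O(N^{-\gamma})$.

Our strategy is to assign to each particle a level $u_i$, computed from the mean field trajectories alone, and to prove $d_i\preceq u_i$. The levels are chosen so that a single encounter transfers much less momentum than $u_i$, except inside small groups, where we use the energy. Along any characteristic only a few particles of high level come near. This allows us to close a Gronwall estimate for all levels at once.

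We begin with the geometry of an encounter.

\begin{lem}\label{geo}
\begin{itemize}
\item[(a)] $|x-x'|\preceq|\varphi_{t,0}(x)-\varphi_{t,0}(x')|\preceq|x-x'|$ for $t\le T$.
\item[(b)] Let $w=|x-x'|>0$. Let $Z$ be a $C^1$ path on a subinterval of $[0,T]$ such that $(Z,\dot Z)$ stays within $\sigma^{-1/2}w$ of $\varphi_{t,0}(x)-\varphi_{t,0}(x')$. Then for all $b>0$
\[
|\{t:|Z(t)|\le b\}|\preceq b/w .
\]
If $|Z|\ge b$ throughout, where $0\le b\le C$, then
\begin{equation}\label{kick}
\frac1N\int|f(Z)|\,dt\preceq\frac1w\min\Big\{\theta,\frac1{N(r+b)}\Big\}.
\end{equation}
\item[(c)] For all $x,y$ and $b,w>0$, the set $\{x':|x'-y|\le w,\ b(x,x')\le b\}$ has volume $\preceq b^2w^4$.
\end{itemize}
\end{lem}

\begin{proof}
Use the norm $\|(q,p)\|=\sqrt L|q|+|p|$. The difference $z(t)$ of two characteristics satisfies $\|\dot z\|\le\sqrt L\|z\|$. Since $e^{\sqrt LT}\preceq1$, this gives (a).

For (b), divide time into $O(\sqrt L)$ intervals of length at most $1/(20\sqrt L)$. On one of them let $(q,p)$ be the initial value of $z$, and let $n=\|(q,p)\|\succeq w$. Then $\|(Z,\dot Z)-(q,p)\|\le n/5$ on that interval. If $|p|\ge n/2$, the component of $\dot Z$ along $p$ is at least $3n/10$, and the claim follows. Otherwise $|Z|\ge3n/(10\sqrt L)$. In that case the set in question is empty unless $b\succeq w$, when the claim is trivial. Summing over dyadic distances gives $\int|f(Z)|\preceq(r+b)^{1-\lambda}/w$, which implies \eqref{kick}.

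In (c) we may assume $b\le w$. Put $v=|x-y|+w$. Each $x'$ in the set satisfies $|Y_{x'}-Y_x|\le2b$ during a time $\succeq b/v$. At a given time, the $x'$ with this property and $|x'-y|\le w$ have volume $\preceq b^3w^3$, by (a) and Liouville's theorem. They exist only if $|Y_x-Y_y|\preceq w$ at that time. Such times have measure $\preceq w/v$, by (b) if $|x-y|\ge w$ and trivially otherwise. By Fubini's theorem the volume is $\preceq(v/b)(w/v)b^3w^3$.
\end{proof}

The next lemma collects the laws of large numbers that we need. Let
\[
I_{ij}=\frac1{N-1}\int_0^T|f(Y_i-Y_j)|\,dt .
\]

\begin{lem}\label{lln}
Typically the following hold for all $x,y\in B$, all $b,w\ge1/N$, all intervals $J\subset[0,T]$ and all $i$.
\begin{itemize}
\item[(a)] $\#\{j:|x_j-y|\le w,\ b(x,x_j)\le b\}\preceq1+Nb^2w^4$.
\item[(b)] $\displaystyle\frac1N\sum_{j:\,|x_j-x|\ge w}|\{t\in J:|Y_j-Y_x|\le b\}|\le C|J|b^3+N^{o(1)}\frac b{Nw}$.
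\item[(c)] Fewer than $M$ indices $j\ne i$ satisfy $w_{ij}\le N^{-1/5}$.
\item[(d)] $\#\{j:I_{ij}>N^{-1/2}\}\preceq1$, and
\[
\sup_{t\le T}\Big|\int_0^t\Big(\frac1{N-1}\sum_{j:\,I_{ij}\le N^{-1/2}}f(Y_i-Y_j)-\overline f_s(Y_i)\Big)ds\Big|\preceq N^{-1/2}.
\]
\end{itemize}
\end{lem}

\begin{proof}
By Bernstein's inequality, a sum of independent variables with values in $[0,m]$ exceeds twice its mean plus $m\log^2N$ with a probability smaller than any power of $N$. For fixed parameters this gives (a), by Lemma \ref{geo}(c) and the boundedness of $k_0$. It also gives (b), since each term is $\preceq b/w$ and has mean at most $C|J|b^3$.

Take a union bound over dyadic $b,w$ and over grids of mesh $N^{-10}$ for $x,y$ and the endpoints of $J$. Only bounded $b,w$ matter. By Lemma \ref{geo}(a) and monotonicity, the estimates extend to all parameters after changing $b$ and $w$ by bounded factors.

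Statement (c) fails with probability at most $N(CN\cdot N^{-6/5})^M\le CN^{-\gamma}$.

For (d), condition on $x_i$ and sort $x_j$ according to the dyadic sizes $b$ of $r+b_{ij}$ and $w$ of $w_{ij}$. Lemma \ref{geo} gives
\begin{equation}\label{var}
\E(I_{ij}^2\mid x_i)\preceq\sum_{b,w}\frac{b^2w^4}{(Nbw)^2}\preceq N^{-2}.
\end{equation}
So the expected number of $j$ with $I_{ij}>N^{-1/2}$ is $\preceq1$, and the first claim follows as above. The expected sum of these $I_{ij}$ is $\preceq N^{-1/2}$. Since the untruncated sum has conditional mean $\overline f_s(Y_i)$, the integral in (d) has mean $\preceq N^{-1/2}$. Its independent terms are bounded by $N^{-1/2}$ and have total variance $\preceq1/N$. Bernstein's inequality on a time grid of mesh $N^{-10}$ completes the proof.
\end{proof}

From now on we work on the event of Lemma \ref{lln}. Put
\[
W=\sigma^A\theta/D=\sigma^A\max\{r,\sqrt\theta\}.
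\]
A \emph{cluster} is a connected component of the graph that joins $i$ and $j$ when $w_{ij}\le W$. As $MW\le N^{-1/5}$, Lemma \ref{lln}(c) shows that a cluster has at most $M$ elements.

\begin{defn}\label{levels}
A \emph{level} is a number $\sigma^nN^{-1/2}\le1$ with integer $n\ge1$. There are boundedly many levels, and the lowest is $u_*=\sigma N^{-1/2}$. We assign a level $u_i$ to each particle.
\begin{itemize}
\item[(a)] For a cluster with at least two elements, choose a level $u\in[\sigma D,\sigma^{A-1}D]$ such that none of its distances $w_{ij}$ lies in $(u/\sigma,\sigma u]$. This is possible, because there are at least $A-2$ candidates and each pair excludes at most two. All members receive the level $u$. On the cluster, $w_{ij}\le u/\sigma$ is then an equivalence relation, whose classes we call \emph{groups}.
\item[(b)] Every remaining particle is a group by itself and starts at level $u_*$. As long as there are such a particle $i$ and some $j\ne i$ violating
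\begin{equation}\label{P}
u_iw_{ij}\ge\sigma^5\theta\qquad\text{or}\qquad
b_{ij}\ge\sigma\max\{u_i,u_j\}+\frac{\sigma^5}{Nu_iw_{ij}},
\end{equation}
replace $u_i$ by $\sigma u_i$.
\end{itemize}
\end{defn}

In (b) a level is raised only if it is below $\sigma^5\theta/W=\sigma^{5-A}D$, so the procedure stops. At the end
\begin{equation}\label{ubound}
u_i\le\sigma^{A-1}D\le W/\sigma\qquad\text{for all }i,
\end{equation}
and \eqref{P} holds whenever $i$ and $j$ lie in different clusters. For $i$ as in (a) this follows from $u_iw_{ij}\ge DW=\sigma^A\theta$.

A particle of high level can force others up, and these can force up further ones. The next lemma shows that the high levels nevertheless remain sparse.

\begin{lem}\label{sparse}
Typically the following hold for every level $u>u_*$.
\begin{itemize}
\item[(a)] $\#\{j:u_j=u,\ b(x,x_j)\le2\sigma u\}\preceq1$ for all $x\in B$.
\item[(b)] $\#\{j:u_j=u,\ b(x,x_j)\le b\}\preceq(b/u)^2$ for all $x\in\operatorname{supp}k_0$ and $b\ge u$.
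\end{itemize}
\end{lem}

\begin{proof}
Put $\Sigma=\sigma^{3A}$ and $m(v)=Nv^2$, so that $m(v)\ge1$ for every level $v$. For levels $v\le v'$, say that two distinct indices $i,j$ form a \emph{link of type} $(v,v')$ if
\[
w_{ij}\le\frac{\Sigma\theta}v\qquad\text{and}\qquad b_{ij}\le\Sigma\Big(v'+\frac1{Nvw_{ij}}\Big).
\]
This condition is symmetric and involves only $x_i$ and $x_j$. Summing Lemma \ref{geo}(c) over dyadic values of $w_{ij}$, we find that its probability given $x_i$ is
\[
\preceq\Sigma^6\frac{\theta^2}{v^4}\big(v'^2\theta^2+N^{-2}\big)\le\frac{2\Sigma^6N^{-2\eta}}N\,\frac{m(v')}{m(v)^2}.
\]
By the choice of $\sigma$, therefore,
\begin{equation}\label{link}
N\,\PP\big(i,j\text{ form a link of type }(v,v')\mid x_i\big)\le N^{-\eta}\frac{m(v')}{m(v)^2}.
\end{equation}

Every $i$ with $u_i>u_*$ has a \emph{witness}, by which we mean an index $j$ linked to $i$ with type $(u_i,\max\{u_i,u_j\})$. In case (b) of Definition \ref{levels}, take the $j$ responsible for the last raise of $u_i$. In case (a), take any $j\ne i$ with $w_{ij}\le W$. Then $u_iw_{ij}\le\sigma^{2A}\theta$ and $b_{ij}\le W$. If $D=\sqrt\theta$ we have $W\le\sigma^Au_i$. Otherwise
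\[
W=\sigma^Ar\le\sigma^Ar^{\lambda-1}=\frac{\sigma^A}{N\theta}\le\frac{\Sigma}{Nu_iw_{ij}} .
\]

Fix a level $u>u_*$ and a point $x$ in a grid of mesh $N^{-10}$ in $B$. A \emph{chain} is a sequence of distinct indices $j_1,\dots,j_{n+1}$, $n\ge1$, with $b(x,x_{j_1})\le3\sigma u$, for which there are levels $u=v_1<\dots<v_n\le v$ such that
\begin{itemize}
\item $j_k,j_{k+1}$ form a link of type $(v_k,v_{k+1})$ for $k<n$, and
\item $j_n,j_{n+1}$ form a link of type $(v,v)$.
\end{itemize}
Whether a sequence is a chain depends only on the initial data of its members.

Every $j_1$ with $u_{j_1}=u$ and $b(x,x_{j_1})\le3\sigma u$ starts a chain. To see this, follow witnesses as long as the level strictly increases. This produces $j_1,\dots,j_n$. The witness $j'$ of $j_n$ is linked to it with type $(u_{j_n},u_{j_n})$. If $j'$ is a new index, append it. If $j'=j_k$ with $k<n$, then $j_1,\dots,j_k,j_n$ is a chain.

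For given levels, integrate the variables from the last to the first. By \eqref{link} and Lemma \ref{geo}(c), the expected number of chains is
\[
\preceq\sigma^2m(v_1)\,\frac{N^{-n\eta}}{m(v)}\prod_{k<n}\frac{m(v_{k+1})}{m(v_k)^2}
=\frac{\sigma^2N^{-n\eta}\,m(v_n)}{m(v)\prod_{k<n}m(v_k)}\le\sigma^2N^{-\eta}.
\]
The expected number of all chains is thus at most $N^{-\eta/2}$. By independence, $K$ pairwise disjoint chains exist with probability at most $N^{-K\eta/2}$. For a large constant $K$, typically this happens for no grid point and no level.

The union $S$ of a maximal disjoint family of chains then has bounded size and meets every chain. Each link of a chain has length at most $\Sigma\theta/u$. So the first member of any chain lies within $C\Sigma\theta/u$ of some $x_s$ with $s\in S$. By Lemma \ref{lln}(a) the number of first members is
\[
\preceq1+N(\sigma u)^2(\Sigma\theta/u)^4=1+\sigma^2\Sigma^4N^{-4\eta}/m(u)\le2 .
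\]
Replacing a general $x$ by a nearest grid point proves (a).

We deduce (b) by averaging over characteristics. We may assume $b\le2R_0$. Let $j$ be counted in (b) and put $w=|x-x_j|+b$. The times at which $|Y_j-Y_x|\le2b$ have measure $\succeq b/w$. For such a time $t$, let $E_{j,t}$ be the set of $y$ which at time $t$ satisfy
\[
|Y_y-Y_j|\le u,\qquad|\dot Y_y-\dot Y_x|\le b,\qquad|\dot Y_y-\dot Y_j|\ge\tfrac14\big(b+|\dot Y_x-\dot Y_j|\big).
\]
By Liouville's theorem its volume is at least $C^{-1}u^3b^3$. By Lemma \ref{geo}(a) its points satisfy $|y-x|\preceq b$ and $|y-x_j|\succeq w$, and they lie in $B$. By Lemma \ref{geo}(b), a given $y$ belongs to $E_{j,t}$ only during a time $\preceq u/w$. Hence $E_j=\bigcup_tE_{j,t}$ has volume
\[
\succeq\frac bw\,u^3b^3\,\frac wu=u^2b^4 .
\]
All the $E_j$ lie in one ball of volume $\preceq b^6$, and by (a) each point belongs to $\preceq1$ of them. This proves (b).
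\end{proof}

We now turn to the dynamics. The rest of the proof is deterministic. Choose a leader in each group, and let $l(i)$ be the leader of the group of $i$. Put $\omega=(\log N)^{2/3}$, so that $\omega e^{\omega T}\preceq1$. We shall propagate the bounds
\begin{equation}\label{boot}
|Q_i(s)-Y_{l(i)}(s)|\le u_ie^{\omega s},\qquad|P_i(s)-\dot Y_{l(i)}(s)|\le\omega u_ie^{\omega s}\qquad\text{for all }i .
\end{equation}
Since $w_{i,l(i)}\le u_i/\sigma$, they hold strictly at $s=0$, and they imply
\begin{equation}\label{boot2}
|Q_i(s)-Y_i(s)|\le2u_ie^{\omega s},\qquad|P_i(s)-\dot Y_i(s)|\preceq u_i .
\end{equation}

\begin{lem}\label{lipschitz}
Assume the conclusions of Lemmas \ref{lln} and \ref{sparse}, and assume \eqref{boot} on $[0,t]$. Fix $i$, let $\C$ be its cluster, and put $l=l(i)$, $u=u_i$. Then for $j\notin\C$
\begin{equation}\label{single}
\frac1N\int_0^t|f(Q_i-Q_j)|\,ds+I_{lj}\preceq\min\{\sigma^{-5}u,\ \theta/w_{lj}\}.
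\end{equation}
Moreover,
\begin{equation}\label{total}
\frac1N\sum_{j\notin\C}\int_0^t|f(Q_i-Q_j)-f(Y_l-Y_j)|\,ds\le C\,\frac{\log N}\omega\,ue^{\omega t}.
\end{equation}
\end{lem}

\begin{proof}
In position and velocity, $Q_i-Q_j$ differs from $Y_l-Y_j$ by $\preceq\max\{u,u_j\}$. By \eqref{ubound} we have $\max\{u,u_j\}\le w_{lj}/\sigma$. So \eqref{kick} applies to both paths and gives the bound $\theta/w_{lj}$. Under the first alternative of \eqref{P} for $(l,j)$, this is at most $\sigma^{-5}u$. Under the second, both paths stay at distance at least $b_{lj}/2$ from the origin, and \eqref{kick} gives the bound $1/(Nb_{lj}w_{lj})\le\sigma^{-5}u$. This proves \eqref{single}.

For \eqref{total} we approximate $Q_i$ piecewise by characteristics:
\begin{itemize}
\item[$(*)$] For each $\beta>0$, the interval $[0,t]$ splits into $\preceq1+u/\beta$ intervals $J$ of length at most $1/\omega$. On each of them $|Q_i-Y_x|\le\beta$ for some $x\in B$ with $|x-x_l|\preceq u$.
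\end{itemize}
Indeed, take the characteristic passing through $(Q_i,\dot Y_l)$ at the left endpoint of $J$. By \eqref{boot} and Lemma \ref{geo}(a) it satisfies $|x-x_l|\preceq u$ and $|P_i-\dot Y_x|\preceq u$. Note that $w_{lj}/2\le|x_j-x|\le2w_{lj}$ for all $j\notin\C$. Property $(*)$ also holds for the path $Y_l$, with $x=x_l$.

Call $j\notin\C$ \emph{close} if
\[
\min\Big\{b_{lj},\ \min_{s\le t}|Q_i(s)-Y_j(s)|\Big\}\le\sigma u_j+\frac{\sigma}{\sqrt N\,w_{lj}} .
\]
We split the sum in \eqref{total} into three parts.

\emph{Close particles.} Consider those with $w\le w_{lj}<2w$, and apply $(*)$ with $\beta=\sigma/(\sqrt Nw)$. For $x=x_l$ or for one of the points $x$ in $(*)$ we have $b(x,x_j)\le\sigma u_j+2\beta$. Hence $b(x,x_j)\le2\sigma u_j$ or $b(x,x_j)\le4\beta$.

For a given $x$, the first case occurs for $\preceq\sigma^4$ indices. This follows from Lemma \ref{sparse}(a) if $u_j>u_*$, and from Lemma \ref{lln}(a) if $u_j=u_*$. The second case occurs for $\preceq1+N\beta^2w^4\preceq\sigma^2$ indices. By \eqref{single} the contribution is
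\[
\preceq\sigma^4\big(1+uw\sqrt N\big)\min\{\sigma^{-5}u,\theta/w\}\le u/\sigma+\sigma^4N^{-\eta}u\le2u/\sigma .
\]
There are $O(\log N)$ dyadic values of $w$, so all close particles together contribute $\preceq u/\sigma$.

If $j$ is not close, \eqref{boot2} gives $|Q_i-Q_j|\ge|Q_i-Y_j|/2$. All distances are bounded and $\lambda\le2$. Thus \eqref{force} yields
\begin{equation}\label{far}
|f(Q_i-Q_j)-f(Y_l-Y_j)|\le C\sum_{Z\in\{Q_i,Y_l\}}\frac{\min\{e^{\omega s}\max\{u,u_j\},\ |Z-Y_j|\}}{|Z-Y_j|^3}.
\end{equation}

\emph{Other particles with $u_j>u$.} Here $b_{lj}\ge\sigma u_j$, so $|Q_i-Y_j|\ge|Y_l-Y_j|/2$. Sort these particles by their level $v$ and by the dyadic sizes $b,w$ of $b_{lj},w_{lj}$. There are $\preceq1$ classes, and in each of them $bw\ge N^{-1/2}$. By \eqref{far} and Lemma \ref{geo}(b), one particle contributes $\preceq v/(Nb^2w)$. We bound the size of a class by the geometric mean of the bounds in Lemma \ref{sparse}(b) and Lemma \ref{lln}(a). The class then contributes
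\[
\preceq\frac bv\big(1+\sqrt Nbw^2\big)\frac v{Nb^2w}=\frac1{Nbw}+\frac w{\sqrt N}\preceq N^{-1/2}\le u/\sigma .
\]

\emph{Other particles with $u_j\le u$.} Fix $Z\in\{Q_i,Y_l\}$ and a dyadic $b$, and consider the times at which $b/2<|Z-Y_j|\le b$. Since $j$ is not close, such times exist only if $N^{-1/2}\le b\le C$ and $w_{lj}\ge w:=\sigma/(\sqrt Nb)$. Apply $(*)$ with $\beta=b$, and on each interval $J$ apply Lemma \ref{lln}(b) with $2b$ and $w/2$. The contribution of the scale $b$ is at most
\[
C\sum_J\frac{\min\{ue^{\omega\sup J},b\}}{b^3}\Big(|J|b^3+N^{o(1)}\frac b{Nw}\Big)
\le\frac C\omega ue^{\omega t}+N^{o(1)}\frac u{Nb^2w}.
\]
Here we used $(1+u/b)\min\{u,b\}\le2u$. Since $Nb^2w=\sigma\sqrt Nb\ge\sigma$, the last term is $\preceq u/\sigma$. Summing over the $O(\log N)$ scales and adding the three parts proves \eqref{total}.
\end{proof}

\paragraph{Proof of Theorem \ref{theo1}.}
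Assume \eqref{boot} on $[0,t]$. Consider a group $\G$ with leader $l$, level $u$ and cluster $\C$, and set
\[
G(s)=\int_0^s\Big(\frac1{N-1}\sum_{j\notin\C}f(Y_l-Y_j)-\overline f_{s'}(Y_l)\Big)ds' .
\]
This differs from the integral in Lemma \ref{lln}(d) by at most $M$ terms bounded by $N^{-1/2}$, and by $\preceq1$ terms controlled by \eqref{single}. Hence $|G|\preceq u/\sigma$.

For $i\in\G$ let $\pi_i=P_i-\dot Y_l-G$. Then $|\pi_i(0)|\le u/\sigma$ and
\[
\dot\pi_i=\frac1{N-1}\sum_{j\in\G}f(Q_i-Q_j)+R_i ,
\]
where $R_i$ consists of the differences in \eqref{total} and of the forces from $\C\setminus\G$. For $j\in\C\setminus\G$ we have $w_{ij}>\sigma u$. By \eqref{boot2}, \eqref{kick} and \eqref{force}, the time integral of the modulus of its force on $i$ is
\[
\preceq\min\{\theta/(\sigma u),\ \theta/r\}\le D\le u/\sigma .
\]
Therefore $\int_0^t|R_i|\le C\omega^{-1}(\log N)\,ue^{\omega t}$. We claim that
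\begin{equation}\label{pi}
|\pi_i(t)|\le Cu+\sum_{j\in\G}\int_0^t|R_j|\,ds .
\end{equation}
This is clear if $\G$ has one element. Otherwise $u\ge D$. If $D=\theta/r$, it suffices to integrate the forces inside $\G$, which are bounded by $C\theta/r$. If $D=\sqrt\theta$, consider
\[
\mathcal E=\frac12\sum_{i\in\G}|\pi_i|^2+\frac1{N-1}\sum_{\substack{i,j\in\G\\ i<j}}\big(V(Q_i-Q_j)+\|V\|_\infty\big).
\]
As $\pi_i-\pi_j=P_i-P_j$, we have $\dot{\mathcal E}=\sum_i\pi_i\cdot R_i\le\sqrt{2\mathcal E}\sum_i|R_i|$. Since $\mathcal E(0)\le Cu^2$, this gives \eqref{pi}.

Because $\log N=o(\omega^2)$, we conclude that
\[
|P_i(t)-\dot Y_l(t)|\le C\frac{\log N}\omega ue^{\omega t}\le\frac\omega4ue^{\omega t}.
\]
The same bound holds at all earlier times, and integration gives $|Q_i(t)-Y_l(t)|\le\frac12ue^{\omega t}$. Both inequalities in \eqref{boot} have improved strictly. By continuity they hold on $[0,T]$.

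Thus $d_i\preceq u_i\le\sigma^AD$, which is the first assertion. Lemma \ref{sparse}(b) with $b=2R_0$ shows that $\preceq u^{-2}$ particles have a given level $u>u_*$. Hence $\sum_id_i^2\preceq Nu_*^2+1\preceq\sigma^2$, which is the second. \qed

\section{Proof of Theorem \ref{theo2}}

Since $c\lambda>1/2$, the ratio $D/N^{-1/2}$ is a positive power of $N$. Let $\kappa$ be a positive power of $N$ so small that $\kappa^2\le N^\eps$ and $N^{-1/2}\le D/\kappa^2$. Put $t_1=Dr/(\kappa\theta)$. Then $t_1\le1/\kappa$ and $t_1D\le r/\kappa$.

For $i<j$ let $\B_{ij}$ be the event that $r\le|q_i-q_j|\le2r$ and $|p_i-p_j|\le r$. The density of $x_i-x_j$ is continuous and equals $\|k_0\|_{L^2}^2>0$ at the origin. So $\PP(\B_{ij})$ is comparable to $r^6$.

Condition on $x_i$ and $x_j$. By \eqref{var}, \eqref{cond} and the inequalities of Chebyshev and Markov, with probability at least $1/2$ we have both
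\begin{align*}
\Big|\int_0^{t_1}\Big(\frac1{N-1}\sum_{n\ne i,j}f(Y_i-Y_n)-\overline f_s(Y_i)\Big)ds\Big|&\preceq N^{-1/2},\\
\frac1N\sum_{n\ne i,j}\int_0^{t_1}(r+|Y_i-Y_n|)^{-\lambda-1}ds&\preceq1 .
\end{align*}
Let $\A_{ij}$ be the part of $\B_{ij}$ on which these bounds hold.

Suppose that $\A_{ij}$ occurs and $\max_nd_n\le D/\kappa^2$. On $[0,t_1]$ we then have $|Q_n-Y_n|\le t_1D/\kappa^2=o(r)$ for all $n$. By \eqref{force} and the two bounds above,
\[
\Big|P_i(t_1)-\dot Y_i(t_1)-\frac1{N-1}\int_0^{t_1}f(Q_i-Q_j)\,ds\Big|\preceq D/\kappa^2 .
\]
Since $|\dot Y_i-\dot Y_j|\preceq r$, we also have $Q_i-Q_j=q_i-q_j+o(r)$ on $[0,t_1]$. The integral term therefore has modulus at least $C^{-1}t_1\theta/r=C^{-1}D/\kappa$. This contradicts $d_i\le D/\kappa^2$. So each $\A_{ij}$ implies $\max_nd_n>N^{-\eps}D$.

Let $S$ be the number of events $\A_{ij}$ that occur. Then $\E S\ge C^{-1}N^2r^6$. For two different pairs, $\PP(\B_{ij}\cap\B_{i'j'})\le Cr^{12}$. Since $N^2r^6\le1$, we obtain $\E S^2\le CN^2r^6$. Hence
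\[
\PP(S>0)\ge(\E S)^2/\E S^2\ge C^{-1}N^2r^6 . \qquad\qed
\]

\section{Proof of Theorem \ref{theo3}}

For $\lambda>2$ the integral of $|\nabla f|$ is a positive power of $N$, and the preceding Gronwall estimate fails. We control the density of the $N$-particle law instead.

By \eqref{cond2} and $\lambda<3$, the field $\overline f_t$ is bounded in $C^2$. Hence the flow $\varphi_{t,s}$ and the function $h_t=-\log k_t=h_0\circ\varphi_{0,t}$ have bounded first and second derivatives. Write $X(t)=\Psi_{t,0}(X)$, with components $x_i(t)$, and set
\[
\Lambda(t)=\sum_i\big(h_t(x_i(t))-h_0(x_i)\big).
\]
By Liouville's theorem, the density of $X(t)$ along the trajectory is $e^{\Lambda(t)}k_t^{\otimes N}$. For every $H$ and every Borel set $\B$, therefore,
\begin{equation}\label{transfer}
\PP\big(\Lambda(t)\le H,\ X(t)\in\B\big)\le e^H\,k_t^{\otimes N}(\B).
\end{equation}
While $\Lambda\le H$ we may thus ignore configurations of product measure $O(e^{-2H})$. We shall show that outside such a set $\Lambda$ grows at a rate $O(H)$, up to a small corrector.

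\begin{defn}
Fix $t$. For a bounded kernel $g(x,x')$ put
\[
S_i(g)=\frac1{N-1}\sum_{j\ne i}g(x_i,x_j),\qquad U(g)=\sum_iS_i(g).
\]
Let $\|g\|_2$ be the norm in $L^2(k_t\otimes k_t)$. Let $\|g\|_1$ be the larger of $\sup_x\int|g(x,\cdot)|k_t$ and $\sup_{x'}\int|g(\cdot,x')|k_t$. For $H\ge\log N$ set
\[
[g]_H=H^{-1/2}\|g\|_2+\|g\|_1+\frac HN\|g\|_\infty .
\]
We call $g$ \emph{centred} if $\int g(x,\cdot)k_t=0$, and \emph{canonical} if also $\int g(\cdot,x')k_t=0$.
\end{defn}

We use the inequality of Gin\'e, Lata\l a and Zinn \cite[Section 3]{GLZ}. If $g$ is a bounded symmetric canonical kernel of i.i.d.\ variables $x_1,\dots,x_N$ and $y\ge1$, then with probability at least $1-Ce^{-y}$
\begin{multline}\label{glz}
\Big|\sum_{i\ne j}g(x_i,x_j)\Big|\le C\Big(y^{1/2}N\|g\|_2+yN\|g\|_{L^2\to L^2}\\
+y^{3/2}N^{1/2}\sup_x\|g(x,\cdot)\|_{L^2}+y^2\|g\|_\infty\Big).
\end{multline}
The constant $C$ is universal.

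\begin{lem}\label{ld}
Let $g$ be centred and $H\ge\log N$. Outside a set of $k_t^{\otimes N}$-measure at most $Ce^{-2H}$,
\begin{itemize}
\item[(a)] $\max_i|S_i(g)|\le C\big(\frac HN\|g\|_1\|g\|_\infty\big)^{1/2}+C\frac HN\|g\|_\infty\le C[g]_H$;
\item[(b)] $|U(g)|\le CH[g]_H$, if $g$ is canonical;
\item[(c)] $\sum_i|S_i(g)|^2\le CH[g]_H^2$.
\end{itemize}
\end{lem}

\begin{proof}
We may treat the components of $g$ separately. Note that $\int g(x,\cdot)^2k_t\le\|g\|_1\|g\|_\infty$. Part (a) follows from Bernstein's inequality conditionally on $x_i$, with failure probability $2e^{-3H}$ for each $i$.

For (b), symmetrize $g$, which does not increase $[g]_H$. Schur's test gives $\|g\|_{L^2\to L^2}\le\|g\|_1$. Now apply \eqref{glz} with $y=5H$. This proves (b) with failure probability $Ce^{-5H}$.

For (c), attach independent random signs $\epsilon_i$ to the particles. The kernel $\epsilon g(x,x')$ is canonical on the enlarged space and has the same norms as $g$. Let $m=C_1[g]_H$ with $C_1$ large, and $n=\lceil H\rceil$. By the proof of (b), the event $\sum_i\epsilon_iS_i\ge nm/2$ has probability at most $Ce^{-5H}$.

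Suppose that a configuration has $\max_i|S_i|\le m$ and $\sum_iS_i^2\ge2nm^2$. Then its indices can be split into $n$ blocks, each with $\sum S_i^2\ge m^2$. By the Paley--Zygmund inequality and symmetry, the signed sum over one block is at least $m/2$ with probability at least $3/32>e^{-3}$. The event above thus has conditional probability at least $e^{-3n}$. So these configurations have measure at most $Ce^{-2H}$. Together with (a) this proves (c).
\end{proof}

Define
\[
\xi_t(x,x')=f(q-q')-\overline f_t(q),
\]
\[
\alpha_t(x,x')=\tfrac12\nabla_ph_t(x)\cdot\xi_t(x,x')+\tfrac12\nabla_ph_t(x')\cdot\xi_t(x',x).
\]
The kernel $\xi_t$ is centred. The kernel $\alpha_t$ is canonical, because $k_t\nabla_ph_t=-\nabla_pk_t$ has vanishing integral in $p$. This is the cancellation used in \cite{JW}. Along the microscopic flow,
\begin{equation}\label{eom}
\dot P_i=\overline f_t(Q_i)+S_i(\xi_t),\qquad\dot\Lambda=U(\alpha_t).
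\end{equation}

We now average $\alpha$ over the time $\tau=r^{2/3}$. Let $\alpha_{s,t}(x,x')=\alpha_s(\varphi_{s,t}(x),\varphi_{s,t}(x'))$ for $s\le T$, and $\alpha_{s,t}=0$ for $s>T$. Put
\[
\overline\alpha_t=\frac1\tau\int_t^{t+\tau}\alpha_{s,t}\,ds,\qquad
\psi_t=\int_t^{t+\tau}\Big(1-\frac{s-t}\tau\Big)\alpha_{s,t}\,ds .
\]
Both kernels are symmetric. They are canonical, since $\varphi_{s,t}$ carries $k_t$ to $k_s$. In particular $\nabla_p\psi_t$, the gradient in the momentum of the first argument, is centred. The derivative of $\psi_t$ along a pair of characteristics is $\overline\alpha_t-\alpha_t$. By \eqref{eom}, therefore,
\begin{equation}\label{normal}
\frac d{dt}\big(\Lambda+U(\psi_t)\big)=U(\overline\alpha_t)+2\sum_iS_i(\xi_t)\cdot S_i(\nabla_p\psi_t).
\end{equation}
The chain rule is valid almost surely for almost every $t$, because $\psi$ is locally Lipschitz and $X(t)$ has a density.

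\begin{lem}\label{norms}
We have $\|\xi_t\|_1\le C$ and $\|\xi_t\|_\infty\le Cr^{-\lambda}$. If $r^{10/3-2\lambda}\le H\le Nr^{\lambda-1/3}$, then
\[
[\overline\alpha_t]_H\le C,\qquad[\psi_t]_H\le C\tau,\qquad[\xi_t]_H\le Cr^{-1/3},\qquad[\nabla_p\psi_t]_H\le Cr^{1/3}.
\]
\end{lem}

\begin{proof}
Let $w=|x-x'|$, and let $Z(s)$ be the relative position of $\varphi_{s,t}(x)$ and $\varphi_{s,t}(x')$. Time integrals run over $[t,t+\tau]\cap[0,T]$. The Lipschitz constant of the field is now bounded. So the proof of Lemma \ref{geo}(a),(b) shows that the two characteristics stay at distance at most $Cw$ in phase space, and that $|\{s:|Z(s)|\le b\}|\le Cb/w$.

Consequently $\min\{1,w\}\,|\{s:|Z(s)|\le b\}|$ is bounded by $Cb$. Its mean in either variable is at most $C\tau b^3$, so its $L^2$ norm is at most $C\tau^{1/2}b^2$. Put
\[
J_\mu=\min\{1,w\}\int(r+|Z|)^{-\mu}ds,\qquad\mu\in\{\lambda,\lambda+1\}.
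\]
Summing over dyadic $b\ge r$ and using $\mu>2$ gives
\[
\|J_\mu\|_\infty\le Cr^{1-\mu},\qquad\|J_\mu\|_2\le C\tau^{1/2}r^{2-\mu}.
\]
Since $\rho_s$ is a bounded probability density, $\|J_\lambda\|_1\le C\tau$ and $\|J_{\lambda+1}\|_1\le C\tau r^{2-\lambda}$.

As $f$ is odd, $\alpha_s$ equals $\frac12f(q-q')\cdot(\nabla_ph_s(x)-\nabla_ph_s(x'))$ plus a function that is bounded and Lipschitz uniformly in $N$. The derivative of the position at time $s$ with respect to the momentum at time $t$ is $O(\tau)$. Hence
\[
|\psi_t|+\tau|\overline\alpha_t|\le C(J_\lambda+\tau),\qquad
|\nabla_p\psi_t|\le C\tau J_{\lambda+1}+C\int\big((r+|Z|)^{-\lambda}+1\big)ds .
\]
Also $|\xi_t|\le C(r+|q-q'|)^{-\lambda}+C$. Using Minkowski's inequality for the last integral and $r\le\tau$, we obtain the following bounds, up to constants:
\[
\begin{array}{c|ccc}
 &\|\cdot\|_2&\|\cdot\|_1&\|\cdot\|_\infty\\ \hline
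\xi_t&r^{3/2-\lambda}&1&r^{-\lambda}\\
\overline\alpha_t,\ \psi_t/\tau&\tau^{-1/2}r^{2-\lambda}&1&\tau^{-1}r^{1-\lambda}\\
\nabla_p\psi_t&\tau^{3/2}r^{1-\lambda}&\tau^2r^{2-\lambda}+\tau&\tau r^{-\lambda}
\end{array}
\]
It remains to insert $\tau=r^{2/3}$, $H^{-1/2}\le r^{\lambda-5/3}$, $H/N\le r^{\lambda-1/3}$ and $\lambda<3$.
\end{proof}

\paragraph{Proof of Theorem \ref{theo3}.}
Let $H(t)=r^{10/3-2\lambda}e^{Kt}$, with a constant $K$ chosen below. Then $H(0)\ge N^{2c/3}$. The assumption $c(3\lambda-11/3)<1$ gives $H(T)\le Nr^{\lambda-1/3}$ for large $N$. So Lemma \ref{norms} applies with $H=H(t)$, with constants independent of $K$.

Let $\B_t$ be the set of configurations for which a conclusion of Lemma \ref{ld} fails, with $H=H(t)$, for one of our four kernels. Outside $\B_t$, the two lemmas and the Cauchy--Schwarz inequality give
\begin{equation}\label{good}
|U(\psi_t)|\le C\tau H(t),\qquad
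|U(\overline\alpha_t)|+2\sum_i|S_i(\xi_t)|\,|S_i(\nabla_p\psi_t)|\le CH(t).
\end{equation}

Let $t_*$ be the first time at which $\Lambda(t)=H(t)$, or $T$ if there is none. By \eqref{transfer}, $\PP(t\le t_*,\ X(t)\in\B_t)\le Ce^{-H(0)}$. By Fubini's theorem and Markov's inequality,
\begin{equation}\label{badtimes}
|\{t\le t_*:X(t)\in\B_t\}|\le N^{-10}
\end{equation}
outside an event of probability $CN^{10}e^{-H(0)}\le CN^{-\gamma}$. We assume \eqref{badtimes} from now on.

Since $c\lambda<1$, all our kernels are bounded by $CN$. Hence $\Lambda$ and $U(\psi_t)$ are Lipschitz in time with constant $CN^3$. In particular $t_*\ge N^{-4}$, and every $t\le t_*$ is within $2N^{-10}$ of a time at which \eqref{good} holds. So the first bound in \eqref{good} holds on all of $[0,t_*]$, up to an error $O(N^{-7})$. Integrating \eqref{normal} gives
\[
\Lambda(t_*)\le C\tau H(t_*)+\frac CKH(t_*)+1<H(t_*)
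\]
if first $K$ and then $N$ is large. Thus $t_*=T$.

Since $\overline f_t$ is uniformly Lipschitz, \eqref{eom} and Gronwall's lemma give
\[
d_i\le C\int_0^T|S_i(\xi_t)|\,dt .
\]
The times in \eqref{badtimes} contribute $O(N^{-9})$. At all other times Lemma \ref{ld}(c) gives
\[
\frac1N\sum_i|S_i(\xi_t)|^2\le C\frac{H(T)}Nr^{-2/3}\le CN^{-1}r^{8/3-2\lambda}.
\]
Since $N^{-1}\le r^{3\lambda-11/3}$, this proves the first assertion. At the same times Lemma \ref{ld}(a) gives $\max_i|S_i(\xi_t)|\le C(y^{1/2}+y)$, where $y=N^{-1}r^{10/3-3\lambda}$. If $c<3/(9\lambda-10)$, then $y\to0$, and the second assertion follows. \qed

\section{Proof of Theorem \ref{theo4}}

Both parts are standard stability estimates, in the spirit of \cite{LP} and \cite{BP} respectively. They use $\|f^N-f^\infty\|_{L^1}\le Cr^{3-\lambda}$.

(a) Let $\beta_q(t)$ and $\beta_p(t)$ be the suprema over $x$ of the differences in position and in momentum between $\varphi^N_{t,0}(x)$ and $\varphi^\infty_{t,0}(x)$. The field of $k^\infty$ is bounded. As long as $\beta_p\le1$, the momenta in the support of $k^N_t$ are therefore bounded, and $\|\rho^N_t\|_\infty\le C$. By \eqref{force}, the two accelerations differ by at most
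\[
\int\big|f^N(Y^N_x-Y^N_y)-f^\infty(Y^\infty_x-Y^\infty_y)\big|\,k_0(y)\,dy\le Cr^{3-\lambda}+L\beta_q ,
\]
where $L=C\log N$ and we used the bounds on both spatial densities. Gronwall's lemma gives
\[
\sqrt L\beta_q(t)+\beta_p(t)\le Cr^{3-\lambda}e^{\sqrt Lt}.
\]
For large $N$ the right side is less than one, so the estimate and the bound on $\rho^N_t$ persist up to time $T$. For the finitely many other $N$ the force is bounded, and both claims are immediate.

(b) Let $\beta(t)=\|\overline f^N_t-\overline f^\infty_t\|_\infty$. Both fields are uniformly Lipschitz. So the forward flows up to time $t$, and also their inverses, differ by at most $C\int_0^t\beta$. Since $\log k_0$ is Lipschitz,
\[
|k^N_t-k^\infty_t|\le C(k^N_t+k^\infty_t)\int_0^t\beta\,ds .
\]
The function $|f^N|*(\rho^N_t+\rho^\infty_t)$ is bounded. Hence $\beta(t)\le Cr^{3-\lambda}+C\int_0^t\beta$, and Gronwall's lemma completes the proof. \qed

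\section{Proof of Corollary \ref{cor1}}

The points $\varphi^N_{t,0}(x_1),\dots,\varphi^N_{t,0}(x_s)$ have the joint density $(k^N_t)^{\otimes s}$. By the definition of $d_L$ and permutation symmetry,
\[
d_L\big(K^{(s)}_t,(k^N_t)^{\otimes s}\big)\le s\,\E\min\{2,d_1\}\le s\,\E\min\Big\{2,\Big(\frac1N\sum_id_i^2\Big)^{1/2}\Big\}.
\]
Now apply Theorem \ref{theo1} or Theorem \ref{theo3} with $\gamma=1$. For $k^\infty_t$, use the points $\varphi^\infty_{t,0}(x_i)$ and add the bound of Theorem \ref{theo4}. \qed

\end{document}
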